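\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\lfs}{lfs}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}

\title{PARALLEL DELAUNAY REFINEMENT:\\ TIGHT BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spielman, Teng and \"Ung\"or showed that Delaunay refinement can be carried out in $O(\log^2(L/s))$ parallel iterations, where $L$ is the diameter of the domain and $s$ is its smallest feature size. They conjectured that $O(\log(L/s))$ iterations suffice for Ruppert's and Shewchuk's algorithms, and that both algorithms can be run in $O(\log n)$ parallel time on inputs of size $n$. We prove the first conjecture and disprove the second. Our upper bound is optimal, and it holds for every choice of maximal independent sets of candidates. It applies in every fixed dimension, both to periodic point sets and to non-acute piecewise linear complexes. As in the original algorithm, the boundary is preprocessed, and we show that without this step $\Omega(L/s)$ iterations can be necessary. Finally, we give inputs on which computing the output of any execution of either algorithm takes $\Omega(n)$ parallel steps of exact real arithmetic, however many processors are used.
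\end{abstract}

\section{Introduction}

Delaunay refinement improves a mesh by repeating one rule. It finds a simplex whose circumradius is more than $\beta$ times its shortest edge, and inserts the circumcenter. If that point is too close to the boundary, a piece of the boundary is split instead. Ruppert \cite{Ruppert} analyzed this rule in the plane and Shewchuk \cite{Shewchuk} in space, with thresholds $\beta=\sqrt2$ and $\beta=2$.

Spielman, Teng and \"Ung\"or \cite{STU} proposed to apply the rule in many places at once. An iteration of their method has two parts.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Select a maximal set of candidate points, no two of which conflict.
\item Insert the selected points together and rebuild the triangulation.
\end{enumerate}
By treating simplices in the order of their shortest edges, they obtained a bound of $O(\log^2(L/s))$ iterations. It covers periodic point sets in two and three dimensions, and planar domains with a preprocessed boundary. They left three-dimensional boundaries open, and they made the two conjectures quoted in the abstract. Our results are as follows.
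\begin{itemize}
\setlength{\itemsep}{0pt}
\item \emph{Every} choice of maximal independent sets finishes in $O(\log(L/s))$ iterations (Theorem~\ref{thm:main}). No ordering of the simplices is needed. This holds in $\RR^d$ for periodic point sets with any $\beta>1$. It also holds for non-acute complexes with any $\beta\ge2^{(d-1)/2}$, after $O(\log(L/s))$ iterations of preprocessing. The output is that of a sequential execution, so the usual guarantees apply.
\item The bound is optimal, even for inputs of constant size (Theorem~\ref{thm:rounds}).
\item On planar periodic point sets, the parallel \emph{time} needed to compute a mesh of Ruppert's algorithm is $\Theta(\log(L/s))$ in the worst case, and it can be $\Omega(n)$ (Corollary~\ref{cor:time} and Theorem~\ref{thm:time}). The lower bound applies to any method of exact computation in an algebraic model, whether or not it works in iterations.
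\item Preprocessing cannot be dropped. Without it, Ruppert's algorithm can require $\Omega(L/s)$ iterations (Theorem~\ref{thm:ladder}), and Shewchuk's can require $\Omega(L/s)=\Omega(n)$ time (Theorem~\ref{thm:strips}).
\end{itemize}

The upper bound comes from a single count. We trace the last inserted vertex back through its ancestors to an initial vertex $w_0$. We then show that every iteration inserts some vertex whose distance from $w_0$ is at most a constant times its own insertion radius. There is room for only a constant number of such vertices at each scale.

\subsection{Motivation and Related Work}

For circumcenter refinement, the best earlier bound on the number of iterations that we know of is the $O(\log^2(L/s))$ of \cite{STU}. Smaller bounds have been obtained by changing the algorithm. In the plane, Spielman, Teng and \"Ung\"or \cite{STUoff} reached $O(\log(L/s))$ iterations by inserting off-centers in place of circumcenters; see also their note \cite{STUspaa} on insertions with disjoint prestars. Hudson, Miller and Phillips \cite{HMP} parallelized Sparse Voronoi Refinement, which postpones the insertion of input points. It handles boundaries in fixed dimension with depth $O(\log(L/s)\log m)$ and work $O(n\log(L/s)+m)$, where $m$ is the output size. Acar, Cotter, Hudson and T\"urko\u{g}lu \cite{ACHT} compute well-spaced supersets of point sets in $O(\log(L/s))$ parallel time, with another choice of Steiner points. Bern, Eppstein and Teng \cite{BET} build quadtree meshes in $O(\log n)$ time, which suggested the second conjecture. None of these four algorithms produces the meshes of Ruppert's or Shewchuk's algorithm.

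We use several existing ideas. The conflict rule for circumcenters, the largest-first sequential order, and the growing of an empty ball into a candidate are from \cite{STU}. Insertion radii, parents and the projection lemma are from \cite{Ruppert,Shewchuk}. Following a pair of vertices instead of a simplex resembles the loose pairs of Har-Peled and \"Ung\"or \cite{HU}. Packing arguments of the kind in Lemma~\ref{lem:pack} are standard; see \cite{HMP}. Miller, Pav and Walkington \cite{MPW} exploit the fact that subsegment lengths differ by powers of two. Meshing features in order of dimension, at a size proportional to the local feature size, appears in \cite{MTTWW,Sastry}. Bounding parallel time by algebraic degree is due to Kung \cite{Kung}.

\section{Preliminaries}

The dimension $d\ge2$ is fixed. Hidden constants may depend on $d$ and $\beta$.

\subsection{Input Domain}

A \emph{piecewise linear complex} (PLC) is a finite collection of compact polyhedra, called \emph{faces}, which need not be convex. One face, the domain $\Omega$, has dimension $d$ and contains all the others, which are called \emph{features}. Each face is the closure of its relative interior. The relative boundary of a face is a union of faces, and so is the intersection of two faces. A face properly contained in another has smaller dimension. Faces of dimension $0$ are points, called input vertices. Faces of dimension $1$ are segments, and they contain no input vertex besides their endpoints. For $d=2$ this is a planar straight line graph (PSLG).

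Let $\partial F$ be the union of the faces properly contained in $F$, and let $F^\circ=F\setminus\partial F$. The sets $F^\circ$ partition $\Omega$, each is open in $\aff F$, and a face that meets $F^\circ$ contains $F$. We assume that the input is non-acute, in the following form of Shewchuk's condition.

\begin{definition}[Projection condition]
If two features $F$ and $G$ intersect and neither contains the other, then the orthogonal projection of $G$ onto $\aff F$ misses $F^\circ$.
\end{definition}

For two segments this says that they meet at an angle of at least $90^\circ$. The \emph{local feature size} $\lfs(x)$ is the radius of the smallest closed ball about $x$ that meets two disjoint features. It is $1$-Lipschitz. We write $s$ for its minimum and $L$ for the diameter of $\Omega$.

A \emph{periodic point set} is the union of the $\ZZ^d$-translates of $n$ points. Here $\Omega=\RR^d$ has no boundary, $\lfs$ is the distance to the second nearest input point, and $L=\sqrt d$. A point is always inserted together with its translates. We assume that empty balls have radius less than $1$. This is automatic for $d\le3$, and otherwise it can be arranged by using a larger period.

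\subsection{Delaunay Triangulation}

Let $P\subset\Omega$ be the current set of vertices, which includes the input vertices. For a face $F$, let $\rho_F(y)$ be the distance from $y$ to $P\cap F$. Let $N_F(y)$ be the set of points of $P\cap F$ at that distance. If $c\in F^\circ$ and $N_F(c)$ spans $\aff F$, then $\conv N_F(c)$ is a \emph{cell} of $F$. It has \emph{center} $c$ and \emph{radius} $\rho_F(c)$, and these define its $d$-dimensional \emph{ball}. In general position the cells are the Delaunay simplices, subfacets and subsegments. Cospherical cells can be triangulated arbitrarily at the end.

A point $p\notin F$ \emph{encroaches} on a feature $F$ if $|p-y|\le\rho_F(y)$ for some $y\in F$. The feature is \emph{clear} if no vertex encroaches on it. In that case $N_G(y)=N_F(y)$ for all $y\in F$ and all faces $G\supset F$.

In the next three lemmas, $F$ is a face all of whose proper faces are clear. The first two are familiar for $d\le3$. We prove them so as to cover all dimensions and degenerate inputs.

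\begin{lemma}\label{lem:tile}
If $y\in F^\circ$, then $\conv N_F(y)\subset F$. Moreover, $F$ is the union of its cells.
\end{lemma}

\begin{proof}
Work in $\aff F$. The convex function $h(y)=\max_{q\in P\cap F}(q\cdot y-|q|^2/2)$ has subdifferential $\conv N_F(y)$. Fix $t\in(0,1)$ and a point $u$. The function $(1-t)|y|^2/2+th(y)-u\cdot y$ has a unique minimizer, so $u$ has a unique representation
\[
u=(1-t)y+tz,\qquad z\in\conv N_F(y).
\]
(This is the decomposition behind the mixed complex of \cite{Edelsbrunner}.)

We claim, by induction on $\dim F$, that $u\in F$ implies $[y,z]\subset F$. The claim is trivial if $y=z$. If the open segment $(y,z)$ misses $\partial F$, it lies in $F^\circ$, since it contains $u$. Otherwise some point $(1-t')y+t'z$ with $0<t'<1$ lies in a proper face $H$. By induction, its representation in $H$ with parameter $t'$ uses a segment contained in $H$. Since $H$ is clear, that is also its representation in $F$. By uniqueness $[y,z]\subset H$, and the claim follows.

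The first assertion follows by taking $t$ near $0$. For the second, the full-dimensional Delaunay polytopes $\conv N_F(y)$ cover $\conv(P\cap F)\supset F$. Suppose that one of them contains a point $z\in F^\circ$. Taking $t$ near $1$ gives $y\in F$. We cannot have $y\in\partial F$, since then $N_F(y)$ would lie in a proper face. So the polytope is a cell, and it lies in $F$.
\end{proof}

\begin{lemma}[Projection]\label{lem:proj}
Suppose that $p$ encroaches on $F$ but on no proper face of $F$. Then the projection $p'$ of $p$ onto $\aff F$ lies in $F^\circ$. If a cell of $F$ with center $c$ and radius $R$ contains $p'$, then $|p-c|\le R$ and $\rho_F(p)\le\sqrt2R$.
\end{lemma}

\begin{proof}
On $\aff F$ the function $g(y)=|y-p|^2-\rho_F(y)^2$ is a maximum of affine functions. A point $y$ minimizes it exactly when $p'\in\conv N_F(y)$. By hypothesis $g>0$ on $\partial F$, and $g\le0$ somewhere on $F$. So $g$ has a local, and hence global, minimum at some $y\in F^\circ$, with value at most $0$. By Lemma~\ref{lem:tile}, $p'\in F$. If $p'$ lay in a proper face $H$, the center of a cell of $H$ containing $p'$ would be a minimizer in $\partial F$, which is impossible.

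The center $c$ is also a minimizer, so $|p-c|\le R$. Write $p'=\sum\lambda_qq$ as a convex combination of $N_F(c)$. Then
\[
\textstyle\sum\lambda_q|p-q|^2=|p-c|^2+R^2-2|p'-c|^2\le2R^2.\qedhere
\]
\end{proof}

\begin{lemma}[Growth]\label{lem:grow}
Let $y\in F$ and $\emptyset\ne S\subset N_F(y)$. Then some cell of $F$ of radius at least $\rho_F(y)$ has all points of $S$ as vertices.
\end{lemma}

\begin{proof}
Let $c$ maximize $\rho_F$ on the compact set $\{x\in F:S\subset N_F(x)\}$. A small step from $c$ orthogonal to $\aff N_F(c)$ does not change $N_F(c)$.

Suppose that $c\in H^\circ$ for a proper face $H$, so that $N_F(c)\subset H$. Let $G$ be a minimal face with $H\subsetneq G\subset F$. Near $c$, the set $\partial G$ coincides with $\aff H$. Hence $G$ contains a short segment from $c$ orthogonal to $\aff H$. Along it $\rho_F$ increases, a contradiction. So $c\in F^\circ$.

If $N_F(c)$ did not span $\aff F$, we could move both ways along a line in $\aff F$ orthogonal to $\aff N_F(c)$. One of the two directions would increase $\rho_F$. So $c$ is the center of a cell.
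\end{proof}

\section{Sequential Delaunay Refinement}

Throughout, put
\[
\beta_d=2^{(d-1)/2},\qquad K=\sum_{i=0}^{d-1}2^{i/2},\qquad \alpha=\frac1{4dK}.
\]

\begin{definition}
The set $P$ is \emph{protected} if every feature $F$ is clear and, for every $y\in F$, the closed ball of radius $\rho_F(y)$ about $y$ meets no feature disjoint from $F$. It is \emph{fine} if, in addition, $\rho_F\le\alpha\lfs$ on every feature $F$, and every segment has been subdivided by repeated bisection.
\end{definition}

These correspond to the strongly conforming and strongly feature conforming domains of \cite{STU}. Refinement starts from a vertex set $P_0$ in one of three settings.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(A)] $P_0$ is a periodic point set, and $\beta>1$.
\item[(B)] $P_0$ is obtained from a PLC by the preprocessing of Section~\ref{sec:pre}, and $\beta\ge\beta_d$.
\item[(C)] $P_0$ is the set of input vertices of a PLC, it is protected, and $\beta>\beta_d$.
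\end{itemize}
Theorem~\ref{thm:pre} will show that $P_0$ is fine in setting (B). In all three settings,
\begin{equation}\label{eq:space}
|p-q|=\Omega(\lfs(p))\qquad\text{for distinct }p,q\in P_0 .
\end{equation}
This is immediate in (A) and (C), and it is part of Theorem~\ref{thm:pre} in (B).

A cell of $\Omega$ is \emph{bad} if its radius exceeds $\beta$ times the distance between its two closest vertices. We call that pair its \emph{short edge}. The sequential algorithm performs the following \emph{move} as long as there is a bad cell.

\begin{algorithm}[h]
\caption{One Move of Sequential Delaunay Refinement}\label{alg:seq}
\begin{algorithmic}
\REQUIRE A bad cell of $F_0=\Omega$ with center $c_0$
\STATE $j=0$
\WHILE{$c_j$ encroaches on a feature of dimension less than $\dim F_j$}
\STATE Let $F_{j+1}$ be such a feature of least dimension
\STATE Let $c_{j+1}$ be the center of a cell of $F_{j+1}$ that contains the projection of $c_j$; \ $j=j+1$
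\ENDWHILE
\STATE Insert $c_j$
\end{algorithmic}
\end{algorithm}

For $d=2$ and $d=3$ this is Ruppert's and Shewchuk's algorithm, in the form in which a rejected center causes one split, as in \cite{STU}. Those algorithms also give priority to features on which a vertex encroaches. By the next lemma, no such feature ever exists here.

The \emph{balls of the move} are those of the cells with centers $c_0,\dots,c_j$. Its \emph{vertex} is $v=c_j$, and its \emph{radius} $r(v)$ is the radius of the last ball. In setting (A) there is only one ball.

\begin{lemma}\label{lem:move}
A move keeps $P$ protected, and keeps it fine if it was fine. Its radius $r(v)$ is the distance from $v$ to the earlier vertices, and all its balls lie within distance $Kr(v)$ of $v$. If the bad cell has radius $R_0$ and $e=\dim F_j$, then $e\ge1$ and $r(v)\ge2^{-(d-e)/2}R_0$.
\end{lemma}

\begin{proof}
All features are clear, so the radius $R_i$ of the $i$th ball is the distance from $c_i$ to $P$. In particular $c_i\notin P$, so no $F_i$ is a point. Lemma~\ref{lem:proj} gives $|c_i-c_{i+1}|\le R_{i+1}$ and $R_i\le\sqrt2R_{i+1}$. Since $j\le d-e$, the metric statements follow.

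Insertion only decreases the functions $\rho_F$, and segments are split at midpoints of subsegments. So it remains to show that $v$ encroaches on no feature. Otherwise let $F$ be a minimal feature on which it does. The loop has stopped, so $\dim F\ge\dim F_j$, and $F_j$ is a feature. The two features intersect, because $P$ is protected. Neither contains the other, by their dimensions and because $v\in F_j\setminus F$. By Lemma~\ref{lem:proj}, $v$ projects into $F^\circ$. This violates the projection condition.
\end{proof}

For an inserted vertex $v$, let $\ell(v)$ be the length of the short edge of the bad cell that started its move. The \emph{parent} of $v$ is the endpoint of that edge which was inserted later, or either endpoint if both are in $P_0$. Following parents gives the \emph{ancestry} $w_0,w_1,\dots,w_k=v$, where $w_0\in P_0$. By Lemma~\ref{lem:move},
\begin{equation}\label{eq:chain}
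r(w_{i-1})\le\ell(w_i)<r(w_i),\qquad |w_i-w_{i-1}|\le Kr(w_i),
\end{equation}
where the first inequality is for $i\ge2$.

\begin{lemma}\label{lem:anc}
There is a constant $\Gamma$ such that $|v-w_0|\le\Gamma r(v)$ for every inserted vertex $v$. Moreover, $r(v)=\Omega(\lfs(v))$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, the first claim follows if the radii along an ancestry grow geometrically. In (A) each step gains a factor $\beta$. In (C) each step gains a factor $\beta/\beta_d$.

In (B) we show that $r(w_{i+2d+1})\ge\sqrt2\,r(w_i)$ for $i\ge1$. Suppose not. A vertex inserted in a face of dimension at least $2$ gains a factor $\sqrt2$ by Lemma~\ref{lem:move}. So $w_{i+1},\dots,w_{i+2d+1}$ are all midpoints of subsegments. Their radii are distinct and differ by factors less than $2$. Radii on one segment differ by powers of $2$, so these points lie on $2d+1$ different segments. All of them are within distance $2dKr(x)\le\lfs(x)/2$ of $x=w_{i+2d+1}$. Hence every two of the segments share an endpoint. As there are more than three segments, they all share the same endpoint. But $\RR^d$ does not contain $2d+1$ directions with pairwise angles at least $90^\circ$.

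For the second claim, \eqref{eq:space} gives $\lfs(w_0)=O(\ell(w_1))=O(r(v))$. Also $\lfs(v)\le\lfs(w_0)+\Gamma r(v)$.
\end{proof}

Thus refinement terminates. The final mesh conforms to the input by Lemma~\ref{lem:tile}, and its radius-edge ratios are at most $\beta$. Every edge at a vertex $p$ has length $\Omega(\lfs(p))$, by Lemma~\ref{lem:anc}, \eqref{eq:space} and the Lipschitz property. This is the estimate from which Ruppert \cite{Ruppert} derives size optimality. Note that $\lfs$ refers to the input before preprocessing.

\section{Parallel Delaunay Refinement}

\subsection{A Generic Parallel Algorithm}

\begin{definition}[Independence]
Two moves with vertices $v$ and $v'$ \emph{conflict} if, for some labeling with $r(v)\ge r(v')$, the point $v$ lies in the interior of a ball of the move of $v'$. Otherwise they are \emph{independent}.
\end{definition}

When there is no boundary, this says that each center is inside the other's ball, which is the rule of \cite{STU}. In setting (A), translates of the moves are taken into account.

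\begin{algorithm}[h]
\caption{Generic Parallel Delaunay Refinement}\label{alg:par}
\begin{algorithmic}
\REQUIRE A vertex set $P_0$ as in (A), (B) or (C)
\WHILE{there is a bad cell}
\STATE Form one move for each bad cell, without performing it
\STATE Choose any maximal independent set of these moves
\STATE Insert their vertices in parallel and update the cells
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:serial}
Every execution of Algorithm~\ref{alg:par} can be realized by a sequence of moves of Algorithm~\ref{alg:seq}, with the same balls.
\end{theorem}

\begin{proof}
Perform the moves of an iteration in order of non-increasing radius. When the turn of a move comes, no new vertex is inside any of its balls. So each $c_i$ is still the center of a cell of $F_i$, with the same radius, and that cell contains the old one. The first cell is still bad, and each $c_i$ with $i<j$ still encroaches on $F_{i+1}$. No $c_i$ encroaches on a new feature, because the functions $\rho_F$ only decrease. Hence the move is still legal.
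\end{proof}

We use this sequential order to define parents. The short edge of a move is taken as it was at the start of the iteration; \eqref{eq:chain} and Lemma~\ref{lem:anc} hold for this choice, with the same proofs.

\begin{lemma}\label{lem:conflict}
If moves with vertices $v$ and $u$ are equal or conflict, then $r(v)\le(K+1)r(u)$ and $|u-v|\le Kr(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move}, $|u-v|$ is at most $K$ times the smaller radius. Both radii are distances to $P$, so $r(v)\le r(u)+|u-v|$.
\end{proof}

\subsection{The Number of Iterations}

\begin{lemma}\label{lem:pack}
Consider a sequence of points $u$ with radii $r(u)\in[a,b]$, in which each $u$ is at distance at least $r(u)$ from all earlier points. For any point $x$ and any $C>0$, at most $(4C+1)^d(1+\log_2(b/a))$ of them satisfy $|u-x|\le Cr(u)$.
\end{lemma}

\begin{proof}
Those with radii in $[\sigma,2\sigma)$ are at least $\sigma$ apart and lie within $2C\sigma$ of $x$. Comparing volumes, there are at most $(4C+1)^d$ of them.
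\end{proof}

\begin{theorem}\label{thm:main}
In each of the settings (A), (B) and (C), every execution of Algorithm~\ref{alg:par} takes $O(\log(L/s))$ iterations.
\end{theorem}

\begin{proof}
Take a vertex inserted in the last iteration $T$, with ancestry $w_0,\dots,w_k$. Let $w_i$ be inserted in iteration $t_i$, so that $0=t_0<t_1<\dots<t_k=T$. We show that every iteration $t\le T$ inserts a vertex $u$ with
\begin{equation}\label{eq:near}
|u-w_0|\le Cr(u),\qquad C=K+(K+1)(K+\Gamma).
\end{equation}
All radii lie between $\Omega(s)$ and $L$, so Lemma~\ref{lem:pack} then gives the theorem.

Choose $i$ with $t_{i-1}<t\le t_i$. Consider the bad cell that starts the move of $w_i$. It has center $c$, radius $R>\beta\ell(w_i)$, and short edge $ab$, where $a=w_{i-1}$. Since $a$ is the later endpoint, both $a$ and $b$ are present when iteration $t$ starts. The ball of the cell is empty at the start of iteration $t_i$, so it is empty at the start of iteration $t$. Hence $a,b\in N_\Omega(c)$ at that time.

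By Lemma~\ref{lem:grow}, iteration $t$ has a cell with vertices $a$ and $b$ and radius at least $R$. This cell is bad. Let $v$ be the vertex of its move. Lemma~\ref{lem:move} gives
\[
r(v)>\ell(w_i),\qquad |v-a|\le Kr(v).
\]
If $i=1$ then $a=w_0$. Otherwise, Lemma~\ref{lem:anc} and \eqref{eq:chain} give $|a-w_0|\le\Gamma r(a)\le\Gamma\ell(w_i)$. In both cases $|v-w_0|\le(K+\Gamma)r(v)$.

The independent set is maximal. So it contains either this move or one that conflicts with it. Let $u$ be the vertex of that move. By Lemma~\ref{lem:conflict},
\[
|u-w_0|\le Kr(u)+(K+\Gamma)(K+1)r(u),
\]
which is \eqref{eq:near}.
\end{proof}

\subsection{Parallel Preprocessing}\label{sec:pre}

Let $\alpha_k=16^{k-d+1}\alpha/4$ for $1\le k<d$. Then $\alpha_k=16\alpha_{k-1}$ and $\alpha_k\le\alpha/4<1/8$. In this subsection, two centers in one feature conflict if each is inside the other's ball, and $r(u)$ is the radius of the cell with center $u$.

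\begin{algorithm}[h]
\caption{Parallel Boundary Preprocessing}\label{alg:pre}
\begin{algorithmic}
\REQUIRE A PLC that satisfies the projection condition
\FOR{$k=1$ to $d-1$}
\FORALL{features $F$ of dimension $k$, in parallel}
\WHILE{some cell of $F$ has a center $c$ with $r(c)>2\alpha_k\lfs(c)$}
\STATE Let the candidates be the centers $c$ of cells of $F$ with $r(c)>\alpha_k\lfs(c)$
\STATE Insert a maximal independent set of candidates
\ENDWHILE
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:pre}
Algorithm~\ref{alg:pre} takes $O(\log(L/s))$ iterations. Its output $P_0$ is fine and satisfies \eqref{eq:space}.
\end{theorem}

\begin{proof}
We show by induction that after stage $k$, every feature $F$ of dimension at most $k$ is clear and has $\rho_F\le4\alpha_k\lfs$ on $F$. At the end this makes $P_0$ fine, since $\alpha<1$ and stage $1$ only bisects. Let $F$ have dimension $k$. Insertions in other features of dimension $k$ do not change $P\cap F$. Order the points of one iteration by non-increasing radius. Then each point $u$ inserted in $F$ is at distance at least $r(u)$ from the earlier vertices of $F$.

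\emph{Lower-dimensional features stay clear.} Suppose that a candidate $c\in F^\circ$ encroaches on a feature of dimension less than $k$. Let $H$ be a minimal one; it is not a point, so $k\ge2$. For some $y\in H$ we have $|c-y|\le\rho_H(y)\le4\alpha_{k-1}\lfs(y)$, so $H$ meets $F$. By Lemma~\ref{lem:proj}, $c$ projects into $H^\circ$, and the projection condition forces $H\subset F$. The Lipschitz property gives $\rho_H(y)\le8\alpha_{k-1}\lfs(c)$. Hence $r(c)\le2\rho_H(y)\le\alpha_k\lfs(c)$, a contradiction.

So Lemma~\ref{lem:grow} applies to $F$ throughout the stage. For each $y\in F$ it gives a cell of $F$ with center $c$ such that
\begin{equation}\label{eq:cell}
r(c)\ge\rho_F(y),\qquad |c-y|\le2r(c).
\end{equation}

\emph{The number of iterations.} At the start of the last iteration in $F$, some $y$ has $\rho_F(y)>2\alpha_k\lfs(y)$. This inequality also held in all earlier iterations of the stage. In each of them, the center $c$ of \eqref{eq:cell} satisfies
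\[
\lfs(c)\le\lfs(y)+2r(c)<\frac{r(c)}{2\alpha_k}+2r(c)\le\frac{r(c)}{\alpha_k},
\]
so it is a candidate. The iteration inserts a center $u$ that equals $c$ or conflicts with it. Then $|u-c|\le r(u)$ and $r(c)\le2r(u)$, so $|u-y|\le5r(u)$. All radii lie in $[\alpha_ks,L]$, and Lemma~\ref{lem:pack} bounds the number of iterations.

\emph{The end of the stage.} For $y\in F$, \eqref{eq:cell} gives $r(c)\le2\alpha_k(\lfs(y)+2r(c))$. Hence $\rho_F(y)\le4\alpha_k\lfs(y)$. Suppose that a vertex $p\in G^\circ$ encroaches on $F$. Then $G$ meets $F$ by this bound. Neither feature contains the other, since $p\notin F$ and $\dim G\le k$. By Lemma~\ref{lem:proj}, $p$ projects into $F^\circ$, a contradiction. So $F$ is clear.

\emph{Spacing.} Let $q$ be inserted in $F^\circ$, and let $p$ be an earlier vertex. If $p\in F$, then $|p-q|\ge r(q)$. Otherwise $p$ lies in a feature $G\ne F$ of dimension at most $k$, and $q\notin G$. Let $z$ be a point of $G$ nearest to $q$, with $z\in H^\circ$. Then $z$ is the projection of $q$ onto $\aff H$. By the projection condition, either $H\cap F=\emptyset$ or $H\subsetneq F$. In the first case $|q-z|\ge\lfs(q)$. In the second, $q$ does not encroach on $H$, so
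\[
r(q)\le|q-z|+\rho_H(z)<2|q-z|.
\]
In all cases $|p-q|\ge\alpha_1\lfs(q)/2$. The Lipschitz property gives \eqref{eq:space}.
\end{proof}

\subsection{Parallel Time}

\begin{corollary}\label{cor:time}
For periodic point sets, Algorithm~\ref{alg:par} can be run in $O(\log(L/s))$ time on a concurrent-write real PRAM with rounding, using $(n\log(L/s))^{O(1)}$ processors.
\end{corollary}

\begin{proof}
Put radii in $[2^h,2^{h+1})$ in class $h$. Give this class a dyadic grid whose cubes have diameter less than $2^h$ but comparable to it. Two candidates of one class in one cube conflict, and a cube receives at most one vertex of its class during the whole run. By Lemma~\ref{lem:anc}, that cube is within $O(1)$ cubes of an input point. So all vertices fit in a table of size $O(n\log(L/s))$, indexed by input point, class and offset. The table can be set up in $O(\log(L/s))$ time.

In one iteration, test every $(d+1)$-tuple of vertices against every vertex. Only $O(1)$ translates of each vertex matter, so this finds the bad cells in constant time. Conflicts occur only between nearby cubes of equal or adjacent classes. Hence $O(1)$ colors suffice to give different colors to any two cubes that can conflict. As in \cite[Section 4.1.3]{STU}, go through the colors in turn. Each cube of the current color selects a surviving candidate, and the candidates that conflict with it are deleted. This gives a maximal independent set in constant time.
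\end{proof}

\section{Lower Bounds}

\subsection{Input Domain: Periodic Point Sets}

\begin{theorem}\label{thm:rounds}
For all $d\ge2$ and $\beta>1$, there are periodic sets with $n=O(1)$ and arbitrarily large $L/s$ on which every algorithm that inserts independent sets of current circumcenters takes $\Omega(\log(L/s))$ iterations.
\end{theorem}

\begin{proof}
Take the lattice $\frac1d\ZZ^d$ and the integer translates of a point $b$ with $|b|=2s\le1/(2d)$. Let $\delta_t$ be the least distance between two vertices after $t$ iterations, ignoring the translates of the pair $\{0,b\}$. Then $\delta_0\ge1/(2d)$. A cell has at least three vertices, so its radius is at least $\delta_t/2$. Two independent centers are at least the smaller of their radii apart. Hence $\delta_{t+1}\ge\delta_t/2$. As long as $\delta_t>4\beta s$, the pair $\{0,b\}$ is a closest pair, and any cell containing it is bad. So at least $\log_2(1/(8d\beta s))$ iterations are needed.
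\end{proof}

This does not yet refute the second conjecture, since an algorithm might compute the final mesh without simulating the iterations. We therefore consider a general model.

An \emph{algebraic PRAM} has any number of processors, and registers that hold real numbers. In one step, a processor may copy a register, apply one of $+,-,\times,\div,\sqrt{\ }$, or load a constant from a countable set fixed with the algorithm. The choice of operations, registers and constants may depend on the input in an arbitrary way. Thus comparisons, rounding, integer bit operations and indirect addressing are all allowed. The machine must output the coordinates of the mesh vertices exactly. The \emph{degree} of a rational function in lowest terms is the larger of the degrees of its numerator and denominator.

\begin{lemma}[after Kung \cite{Kung}]\label{lem:degree}
Let the input coordinates be affine functions of a parameter $x$ that ranges over an interval. Suppose that, for each $x$, every correct output contains a number $\varphi(x)$, where $\varphi$ is a rational function of degree at least $2^M$ over the field generated by the coefficients of those affine functions. Then every algebraic PRAM takes at least $M$ steps for some $x$.
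\end{lemma}

\begin{proof}
Let $\mathbb K$ be the countable field generated by these coefficients and the constants of the machine. Choose $x$ transcendental over $\mathbb K$. All register values lie in the algebraic closure of $\mathbb K(x)$. The height $h$ on this field \cite[Chapter 3]{Lang} satisfies $h(\varphi(x))=\deg\varphi$ and $h(\sqrt a)=h(a)/2$. Also, $h(a\pm b)$, $h(ab)$ and $h(a/b)$ are at most $h(a)+h(b)$. So after $T$ steps every register has height at most $2^T$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $A\ne B$ be points in the plane, and let $\Lambda$ be a line through neither of them. The map that sends $v\in\Lambda$ to the circumcenter of $vAB$ is a rational map of degree $2$ from $\Lambda$ to the bisector of $AB$.
\end{lemma}

\begin{proof}
If $A,B=(\pm a,0)$ and $v=(X,Y)$, the center is $(0,(X^2+Y^2-a^2)/(2Y))$. On $\Lambda$ the numerator is quadratic and the denominator is a nonzero affine function. They could vanish together only at $A$ or $B$.
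\end{proof}

\begin{theorem}\label{thm:time}
Let $\sqrt2\le\beta\le1.9$. For every $M\ge2$ there is a family of planar periodic sets, with $n=8M+10$ and $\log(L/s)=\Theta(M)$, on which every algebraic PRAM needs at least $M-1$ steps in the worst case to output the vertices of an execution of Ruppert's algorithm.
\end{theorem}

\begin{proof}
For these $\beta$, a triangle is bad if it has an angle below $15.2^\circ$, and good if all its angles exceed $21^\circ$.

\emph{The construction.} Let $\lambda=2\cos15^\circ$. Take the origin $O$ and the vertices of $M+1$ regular octagons, numbered $0,\dots,M$. They are centered at $O$, each is the previous one scaled by $\lambda$, and the last has circumradius $1/4$. The eight rays from $O$ cut the region between octagons $k$ and $k+1$ into trapezoids.

By the law of sines, the inner side of a trapezoid subtends $30^\circ$ at the outer vertices. So the circumcircle is cut into arcs of $60^\circ$ (inner), $150^\circ$ (outer), and twice $75^\circ$. Its radius $R_k$ equals the side of octagon $k$.

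Fix one sector, in which octagon $k$ has the side $p_kq_k$. Let $v_k$ be the midpoint of the inner arc of the trapezoid $p_kq_kq_{k+1}p_{k+1}$. The center of this trapezoid sees $p_{k+1}q_{k+1}$ at an angle of $150^\circ$, and so do the points on the inner arc of the next trapezoid. Hence \emph{the center of the $k$th trapezoid is $v_{k+1}$.} Add $v_0$ to the input.

\emph{The intermediate meshes.} For $0\le j<M$, let $S_j$ be the following subdivision of the last octagon, which uses $v_0,\dots,v_j$. Each of the seven other sectors consists of a triangle at $O$ and its trapezoids. The chosen sector consists of:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item the triangles $Op_0v_0$ and $Oq_0v_0$, with angles $22.5^\circ$, $52.5^\circ$ and $105^\circ$;
\item for each $k<j$, four isosceles triangles with apex $v_{k+1}$, whose bases are $p_kv_k$ and $v_kq_k$ (apex angle $30^\circ$), and $p_kp_{k+1}$ and $q_kq_{k+1}$ (apex angle $75^\circ$);
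\item the cyclic pentagon $p_jv_jq_jq_{j+1}p_{j+1}$, followed by the remaining trapezoids.
\end{itemize}
In each polygon, each side subtends at most $75^\circ$ at the other vertices. The only exceptions are the angles of $105^\circ$ opposite $Op_0$ and $Oq_0$, and these face angles of $67.5^\circ$. So every interior edge is strictly locally Delaunay, and $S_j$ is the Delaunay subdivision of its vertices.

A triangle spanned by vertices of one polygon has all angles at least $22.5^\circ$, unless it lies in the pentagon and has $p_jv_j$ or $v_jq_j$ as a side. In that case it has an angle of $15^\circ$. Every triangulation of the pentagon contains such a triangle.

\emph{Perturbation.} Perturb the input points other than $v_0$ so that none of them lies on the bisector of two others. Let $v_0$ vary along a short segment, with parameter $x$, on a line through none of them. We keep the name $v_{j+1}$ for the circumcenter of whichever bad triangle of the pentagon is split. There are finitely many steps and choices, and all the inequalities above are strict. So for small enough perturbations, the Delaunay triangulation of the vertices of $S_j$ refines $S_j$. It has a bad triangle, and each bad triangle consists of $v_j$ and two fixed input points of the pentagon.

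\emph{The exterior does not interfere.} Call a vertex \emph{outer} if it is a corner of a copy of the last octagon, or was inserted for a triangle outside these copies. We argue by induction over the execution, up to the insertion of $v_{M-1}$. A triangle outside the octagons has only outer vertices, and these are at least $0.99R_M$ apart. If it is bad, its center is therefore more than $1.3R_M$ from every existing vertex. Each circumcircle of $S_j$ passes through an input point and has diameter less than $1.1R_M$. So it contains no outer Steiner point, and no point of another copy. Thus the triangles inside the octagon are always those described above.

It follows that every execution inserts $v_1,\dots,v_{M-1}$ in turn. Each $v_{j+1}$ is the circumcenter of $v_j$ and two fixed points, and so lies on their bisector. Degrees multiply under composition. By Lemma~\ref{lem:double}, some coordinate of $v_{M-1}$ has degree $2^{M-1}$ in $x$. Now apply Lemma~\ref{lem:degree}.
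\end{proof}

\subsection{Input Domain: PSLG and PLC}

We now run the algorithms with no preprocessing, so that vertices can encroach on features. An encroached subsegment or subfacet is then a candidate for splitting.

\begin{theorem}\label{thm:ladder}
For every $\beta\ge\sqrt2$ there are non-acute PSLGs with $n=\Theta(L/s)$ on which Ruppert's algorithm makes $\Omega(n)$ insertions and has exactly one candidate before each of them.
\end{theorem}

\begin{proof}
Take a ladder with rungs $[0,1]\times\{2i/5\}$ for $0\le i\le M$, whose consecutive endpoints are joined by vertical segments. Make the midpoint of rung $0$ an input vertex.

Suppose that exactly the rungs $0,\dots,i$ have been bisected, where $i<M$. The Delaunay triangles are right triangles with legs $\frac12,\frac25$ or $1,\frac25$, and one isosceles triangle with base $1$ and height $\frac25$. The largest radius-edge ratio is $\sqrt{29}/4<\sqrt2$, so no triangle is bad. The midpoint of rung $i$ encroaches on rung $i+1$, since $\frac25<\frac12$. No other subsegment is encroached. So the only candidate is the midpoint of rung $i+1$.
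\end{proof}

In three dimensions the obstruction holds for every method of exact computation. Recall that Shewchuk's algorithm splits no tetrahedron while a vertex encroaches on a subsegment or subfacet.

\begin{theorem}\label{thm:strips}
There are non-acute PLCs in $\RR^3$ with $n=\Theta(L/s)$ on which every algebraic PRAM needs $\Omega(n)$ steps in the worst case to output the vertices of an execution of Shewchuk's algorithm.
\end{theorem}

\begin{proof}
For $0\le i\le2M+5$, put
\[
u_i=\bigl(i/2,\ 0,\ \tfrac34(i\bmod2)\bigr),\qquad p_i=u_i+(0,1,0),\qquad q_i=u_i-(0,1,0).
\]
For $\epsilon\in\{0,1\}$, let $F_\epsilon$ be the rectangular facet whose boundary vertices are $u_\epsilon$ and all $p_i,q_i$ with $i\equiv\epsilon\pmod2$. Let $\Omega$ be the cube of side $100M$ centered at the origin. Points on the cube's boundary never encroach on the two facets or their segments. Points of the two facets never encroach on the cube's edges.

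Suppose that the points $u_0,\dots,u_j$ are present, where $1\le j<2M$. In one facet the last of them is $u_i$, with $i\in\{j-1,j\}$. The cells of that facet are of three kinds:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item unit squares and halves of unit squares, of squared radius $1/2$;
\item the triangle $T_i=u_ip_{i+2}q_{i+2}$, with center $u_{i+2}$ and radius $1$;
\item $1\times2$ rectangles, of squared radius $5/4$, centered on the axis of the facet at abscissa at least $(i+3)/2$.
\end{itemize}
The planes of the facets are at squared distance $9/16>1/2$, so no cell of the first kind is encroached. The point $u_j$ is at squared distance $13/16<1$ from the center of $T_{j-1}$, and it projects into $T_{j-1}$. Every other pair consisting of a vertex of one facet and a center of the second or third kind in the other is at squared distance at least $25/16>5/4$.

So $T_{j-1}$ is the only encroached subfacet of the two facets. Their subsegments have radius $1/2$, except for the two far ends, which have radius $1$. None is encroached by a vertex or by the center $u_{j+1}$ of $T_{j-1}$. Hence the next point inserted in the two facets is $u_{j+1}$, and no tetrahedron is split before it.

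Now move $u_0$ to $(x,0,0)$, with $x<0$ small. The input remains non-acute, and the strict inequalities above persist. Every execution still inserts $u_2,\dots,u_{2M}$ in turn, where $u_{i+2}$ is the circumcenter of $u_ip_{i+2}q_{i+2}$ and lies on the axis. By Lemma~\ref{lem:double}, the abscissa of $u_{2M}$ has degree $2^M$ in $x$. Since $s=\Theta(1)$ and both $L$ and $n$ are $\Theta(M)$, Lemma~\ref{lem:degree} completes the proof.
\end{proof}

\section{Discussion}

The worst-case number of iterations of parallel Delaunay refinement is $\Theta(\log(L/s))$, and any maximal independent sets achieve it. The first conjecture of \cite{STU} therefore holds in the setting of that paper, where the boundary is preprocessed. It also holds for three-dimensional boundaries, which that paper did not cover. Theorems~\ref{thm:ladder} and~\ref{thm:strips} refute the suggestion made there that preprocessing could be omitted. Theorems~\ref{thm:time} and~\ref{thm:strips} refute the second conjecture, for Ruppert's and Shewchuk's algorithms respectively.

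Our time lower bounds concern exact real arithmetic. They say nothing about algorithms that round their Steiner points, or about other well-shaped meshes. Our upper bounds for domains with boundaries count iterations, and they use the non-acute hypothesis that the sequential algorithms also assume.

We leave two questions open.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item Corollary~\ref{cor:time} is optimal in time but not in work. Can true circumcenter refinement be run in $O(\log(L/s))$ time with the $O(n\log(L/s)+m)$ work of \cite{HMP}?
\item Theorem~\ref{thm:ladder} bounds only iterations. Can a mesh of Ruppert's algorithm for an unprocessed PSLG be computed by other means in time polylogarithmic in $L/s$?
\end{itemize}

\end{document}
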